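# A short construction of a possible pcf algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jech and Shelah proved that there are sets $B_\alpha$, $\alpha<\omega_1$, with the following properties: $\alpha$ is the largest element of $B_\alpha$; $B_\xi\subseteq B_\alpha$ whenever $\xi\in B_\alpha$; for a limit ordinal $\lambda\le\alpha$, finitely many earlier sets never cover a final segment of $B_\alpha\cap\lambda$; and $\omega_1$ splits into countably many pieces, each of which meets every $B_\alpha$ in a finite set. We give a short elementary proof. The pieces are chosen first, and each $B_\alpha$ is then defined in a single step.

## 1. Introduction

Shelah's bound $2^{\aleph_\omega}<\aleph_{\omega_4}$, for $\aleph_\omega$ a strong limit cardinal, is obtained by showing that a large $\operatorname{pcf}\{\aleph_n\}_{n<\omega}$ would induce an impossible structure on $\omega_4$ (see [5]). In [1], Jech and Shelah described a structure that an uncountable $\operatorname{pcf}\{\aleph_n\}_{n<\omega}$ would induce on $\omega_1$. Their main theorem, Theorem 3.1 below, says that such a structure exists in ZFC, so that no contradiction can be derived from it.

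The proof in [1] adds the structure by a ccc forcing, and then recovers it in the ground model by a general transfer theorem of Shelah. Two direct proofs have appeared since. Komjáth [3] restates the theorem in terms of a partially ordered set, which he constructs by elementary means. Martínez [4] uses the structure of locally compact scattered spaces. (This account of [3] and [4] rests on their abstracts, and no priority over them is claimed for individual steps.)

The proof given here rests on one observation. To build the sets $B_\alpha$ by recursion, one has to know that finitely many of the sets already built never cover an interval $[\gamma,\lambda)$ with $\lambda$ a limit ordinal. Suppose that the partition $\{A_n\}_{n<\omega}$ is fixed in advance so that *every $A_n$ meets every such interval in an infinite set*. Then this follows from the finiteness of the sets $B_\alpha\cap A_n$, which the theorem demands anyway. Hence no room has to be reserved for later stages, and the choices made at one stage are independent of each other. The proof needs no auxiliary order or topology, no amalgamation, and no distinction between successor and limit stages.

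Two other ingredients are old. Keeping $B_\alpha\cap A_n$ finite by taking new points from pieces of ever larger index is the idea behind clause (v) of the forcing order in [1, Definition 3.3]. Forming a new set from a top point and a sequence of earlier sets is customary in constructions of scattered spaces, such as that of Juhász and Weiss [2].

Section 2 gives the partition and Section 3 the sets $B_\alpha$. No result from the literature is used.

## 2. A partition of $\omega_1$

**Lemma 2.1.** *There is a partition $\{A_n\}_{n<\omega}$ of $\omega_1$ such that $A_n\cap[\gamma,\lambda)$ is infinite whenever $n<\omega$, $\gamma<\lambda<\omega_1$ and $\lambda$ is a limit ordinal.*

*Proof.* Partition $\omega$ into infinite sets $P_n$, $n<\omega$. Each countable ordinal is uniquely of the form $\delta+j$, where $\delta$ is zero or a limit ordinal and $j<\omega$. Put it into $A_n$ if $j\in P_n$. If $\gamma=\delta+i$ is below a limit ordinal $\lambda$, then $\delta+j\in A_n\cap[\gamma,\lambda)$ for all $j\in P_n$ with $j\ge i$. $\square$

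## 3. Construction of the family $\{B_\alpha\}_{\alpha<\omega_1}$

**Theorem 3.1** (Jech and Shelah). *There are a partition $\{A_n\}_{n<\omega}$ of $\omega_1$ and countable sets $B_\alpha\subseteq\omega_1$, $\alpha<\omega_1$, such that for each $\alpha<\omega_1$:*

(a) *$\max B_\alpha=\alpha$.*

(b) *$B_\xi\subseteq B_\alpha$ for every $\xi\in B_\alpha$.*

(c) *If $\lambda\le\alpha$ is a limit ordinal, $\gamma<\lambda$, and $F\subseteq\alpha$ is finite, then*
$$B_\alpha\cap\lambda\nsubseteq\gamma\cup\bigcup_{\beta\in F}B_\beta .$$

(d) *$B_\alpha\cap A_m$ is finite for every $m<\omega$.*

As in [1], clause (d) has the following consequence.

**Corollary 3.2.** *In any extension of $V$ that preserves $\aleph_1$, each unbounded $X\subseteq\omega_1$ has a proper initial segment that cannot be covered by finitely many of the sets $B_\alpha$.*

*Proof.* Take $n$ such that $X\cap A_n$ is infinite, and $\gamma<\omega_1$ above the first $\omega$ elements of $X\cap A_n$. By (d), finitely many $B_\alpha$ cannot cover $X\cap\gamma\cap A_n$. $\square$

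To prove the theorem, we assign to each instance of (c) its own piece $A_n$, pick a witness for that instance in $A_n$, and close under (b).

*Proof of Theorem 3.1.* Let $\{A_n\}_{n<\omega}$ be as in Lemma 2.1, and let $\pi(\alpha)$ be the $n$ such that $\alpha\in A_n$. By recursion on $\alpha$ we define sets $B_\alpha$ satisfying (a)–(d) and

(e) $B_\alpha\cap A_m=\emptyset$ for every $m<\pi(\alpha)$.

Suppose that this has been done below $\alpha$. There are at most countably many triples $(\lambda,\gamma,F)$ as in (c). List them as $(\lambda_n,\gamma_n,F_n)$, $n\in N$, where $N$ is a set of integers greater than $\pi(\alpha)$. (For finite $\alpha$, the set $N$ is empty.) For each $n\in N$, choose
$$\xi_n\in\bigl(A_n\cap[\gamma_n,\lambda_n)\bigr)\setminus\bigcup_{\beta\in F_n}B_\beta .$$
This is possible because $A_n\cap[\gamma_n,\lambda_n)$ is infinite, while by (d) each of the finitely many $B_\beta$, $\beta\in F_n$, contains only finitely many of its elements. Since $\xi_n<\lambda_n\le\alpha$, the set $B_{\xi_n}$ is already defined. Let
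$$B_\alpha=\{\alpha\}\cup\bigcup_{n\in N}B_{\xi_n}.$$

Property (a) holds because $\max B_{\xi_n}=\xi_n<\alpha$. In particular, $B_\alpha$ is countable.

Property (b): If $\xi\in B_\alpha$ and $\xi\neq\alpha$, then $\xi\in B_{\xi_n}$ for some $n$, and so $B_\xi\subseteq B_{\xi_n}\subseteq B_\alpha$.

Property (c): For the triple $(\lambda_n,\gamma_n,F_n)$, the ordinal $\xi_n$ lies in $B_\alpha\cap\lambda_n$ and outside $\gamma_n\cup\bigcup_{\beta\in F_n}B_\beta$.

Properties (d) and (e): As $\pi(\xi_n)=n$, property (e) for $\xi_n$ shows that $B_{\xi_n}$ is disjoint from $A_m$ when $n>m$. Therefore
$$B_\alpha\cap A_m=\bigl(\{\alpha\}\cap A_m\bigr)\cup\bigcup_{n\in N,\ n\le m}\bigl(B_{\xi_n}\cap A_m\bigr).\tag{3.3}$$
This is a finite union of finite sets. If $m<\pi(\alpha)$, it is empty, because $\alpha\notin A_m$ and no $n\in N$ satisfies $n\le m$. $\square$

**Remark 3.4.** The construction works for every partition with the property in Lemma 2.1. It also gives a bound in (d) that does not depend on $\alpha$, namely $|B_\alpha\cap A_m|\le 2^m$. Indeed, induction on $\alpha$ shows that $|B_\alpha\cap A_m|\le2^{m-\pi(\alpha)}$ for all $m\ge\pi(\alpha)$, since by (3.3)
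$$|B_\alpha\cap A_m|\le 1+\sum_{\pi(\alpha)<n\le m}2^{m-n}=2^{m-\pi(\alpha)}.$$
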